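\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cd}{\partial}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}

\title{A short proof of the geodesic approximation\\ for wave maps on a two torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Speight proved that slowly moving wave maps from a flat two-torus to $S^2$ converge, after rescaling time, to geodesics in the moduli space of holomorphic maps. A short proof of this theorem is given. The velocity of a wave map and its failure to be holomorphic together solve a first order system with skew-adjoint generator. Two elementary energy estimates for this system give compactness, and every limit is a geodesic. The argument also shows that the approximation is valid on every compact interval on which the geodesic exists.
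\end{abstract}

\section{Introduction}

Let $\Sigma=\C/\Lambda$ be a flat two-torus with coordinate $z=x+iy$. A wave map $\phi:\R\times\Sigma\to S^2\subset\R^3$ is a solution of
\begin{equation}\label{wm}
\phi_{tt}-\Delta\phi+(|\phi_t|^2-|\nabla\phi|^2)\phi=0,
\end{equation}
where $\nabla=(\cd_x,\cd_y)$ and $\Delta=\cd_x^2+\cd_y^2$. Among maps of degree $n\geq2$, the potential energy $\frac12\int_\Sigma|\nabla\phi|^2$ is least on the space $\M_n$ of holomorphic maps. A solution which starts on $\M_n$ with small velocity has little energy with which to leave it, and should behave like a free particle confined to $\M_n$. It should therefore follow a geodesic of the $L^2$ metric. This geodesic approximation was introduced for monopoles by Manton \cite{man}, and proposed for wave maps on the plane by Ward \cite{war}. It was justified for vortices and monopoles by Stuart \cite{stu1,stu2}, and for wave maps on $\Sigma$ by Speight \cite{spe}. Our aim is to give a simple proof of Speight's theorem, in the following slightly stronger form.

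\begin{thm}[Main Theorem]\label{main}
Let $n\geq2$, $\phi_0\in\M_n$ and $\phi_1\in T_{\phi_0}\M_n$. Let $\psi$ be the geodesic in $\M_n$ with these initial data, and $[0,\tau_0)$ its maximal forward interval of existence. For every $\tau_*\in(0,\tau_0)$ there is $\eps_*>0$ such that, for all $\eps\in(0,\eps_*]$, equation \eqref{wm} has a unique solution on $[0,\tau_*/\eps]$ with $\phi(0)=\phi_0$ and $\phi_t(0)=\eps\phi_1$. As $\eps\to0$, the rescaled maps
$$
\phi_\eps(\tau,p)=\phi(\tau/\eps,p)
$$
converge to $\psi$ in $C^1([0,\tau_*]\times\Sigma)$.
\end{thm}

The solution is smooth, and uniqueness holds in the class $C^0_tH^3\cap C^1_tH^2$. The theorem of \cite{spe} asserts the same conclusions for some $\tau_*>0$ depending only on the initial data. To recover it, take $\tau_*=\min\{1,\tau_0/2\}$.

The proof in \cite{spe}, which is the only earlier one known to us, follows Stuart's method. The solution is split into a point of $\M_n$ and an error, and a local existence theory is built for the resulting coupled system. The error is then controlled by a modified Jacobi operator, whose near coercivity is derived from a theorem of Haskins and Speight \cite{hasspe}.

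We do not split the solution at all. In the slow time $\tau=\eps t$, the pair
$$
W=\big(\phi_\tau,\ \eps^{-1}(\phi_x+\phi\times\phi_y)\big)
$$
solves $\eps D_\tau W=\A W$, where $D_\tau$ is the covariant time derivative and $\A$ is a skew-adjoint elliptic operator of first order. The commutator of $D_\tau$ and $\A$ is a curvature term which contains no negative power of $\eps$. Commuting the equation with $\A^2$ therefore bounds $W$ in $H^2$, uniformly in $\eps$. Differentiating it once in time bounds the acceleration. The Arzel\`a--Ascoli theorem then gives a limit, and one integration by parts shows that the limit is a geodesic. Neither estimate involves coordinates on $\M_n$ or the spectrum of the Jacobi operator. No result of \cite{spe} or \cite{hasspe} is used, and the only input from the theory of wave equations is classical local existence.

Several of these ideas are borrowed. The use of compactness to justify motion under a strong constraining force goes back to Rubin and Ungar \cite{rubung}. Demoulini and Stuart \cite{demstu} adapted it to Chern--Simons vortices, using the Bogomol'nyi structure and estimates on time derivatives; see also the survey \cite{stu3}. Uniform estimates for systems with a large skew-adjoint term and well prepared data are familiar from the incompressible limit of fluids \cite{klamaj}, as is commuting with the large operator itself \cite{metsch}. The Cauchy--Riemann defect serves as an unknown in work on equivariant Schr\"odinger maps \cite{guskantsa}. The factorization $A^*A$ of the Jacobi operator, and the good sign in $AA^*$, are central to the study of wave map blow-up in \cite{rodste,raprod}. What we add is the observation that these devices combine into a direct proof of Theorem \ref{main}.

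Two limitations should be mentioned. Compactness gives no rate of convergence, whereas a rate can be read off from the proof in \cite{spe}. Also, $\tau_0$ can be finite \cite{sadspe}, and $\eps_*$ depends on $\tau_*$, so the theorem does not describe the formation of singularities.

Section \ref{sec:mod} provides charts on $\M_n$, and section \ref{sec:sys} derives the first order system. Standard analytic facts are listed in section \ref{sec:prelim}. The two energy estimates occupy section \ref{sec:energy}, and the Main Theorem is deduced in section \ref{sec:long}.

\section{The moduli space of holomorphic maps}\label{sec:mod}

We give $S^2$ the complex structure $X\mapsto p\times X$ on $T_pS^2$, so that $\phi:\Sigma\to S^2$ is holomorphic precisely when $\phi_x+\phi\times\phi_y=0$. The $L^2(\Sigma)$ inner product and norm are written $\ip{\cdot,\cdot}$ and $\|\cdot\|$. All we need to know about $\M_n$ is that it is a submanifold of the space of continuous maps.

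\begin{prop}\label{chart}
Each point of $\M_n$ has an open neighbourhood $\mathcal N$ in $C^0(\Sigma,\R^3)$ with the following property. There are an open set $U\subset\R^{4n}$ and smooth maps $\Phi:U\times\Sigma\to S^2$ and $Q:\mathcal N\to\R^{4n}$ such that $q\mapsto\Phi(q,\cdot)$ is a bijection $U\to\M_n\cap\mathcal N$ whose inverse is the restriction of $Q$.
\end{prop}

\begin{proof}
Choose a holomorphic stereographic coordinate on $S^2$ whose point at infinity is a regular value of the given map. The map then becomes an elliptic function $f_0$ with $n$ simple poles. Surround these by small disjoint closed discs $B_1,\dots,B_n$ containing no zeros of $f_0$, lift the discs to $\C$, and fix a point $z_0$ which is not a pole. If $f\in\M_n$ is uniformly close to $f_0$ as a map into $S^2$, Rouch\'e's theorem for $1/f$ gives a simple pole $p_j$ inside each $B_j$. There are no other poles, since the degree is $n$. Hence \cite[Ch.~XX]{whiwat}
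\begin{equation}\label{zeta}
f(z)=c+\sum_{j=1}^nr_j\,\zeta(z-p_j),\qquad \sum_{j=1}^n r_j=0,\qquad r_j\neq0,
\end{equation}
where $\zeta$ is the Weierstrass zeta function. Let $q\in\R^{4n}$ list the real and imaginary parts of $c,p_1,\dots,p_n,r_1,\dots,r_{n-1}$. For $q$ in a small open neighbourhood $U_0$ of its value at $f_0$, formula \eqref{zeta} defines a map $\Phi(q,\cdot)\in\M_n$. It is jointly smooth in $(q,z)$, as one sees near the poles by considering $1/f$. The parameters are recovered from
$$
2\pi i\,r_j=\oint_{\cd B_j}f\,dz,\qquad 2\pi i\,r_jp_j=\oint_{\cd B_j}zf\,dz,\qquad c=f(z_0)-\sum_jr_j\zeta(z_0-p_j).
$$
After radial projection onto $S^2$, these formulae make sense for every continuous map $\Sigma\to\R^3$ near the given one, and depend smoothly on it. This defines $Q$. Choose $\mathcal N$ so small that $Q(\mathcal N)\subset U_0$, and put $U=\{q\in U_0:\Phi(q,\cdot)\in\mathcal N\}$.
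\end{proof}

These charts give $\M_n$ its usual smooth structure. Since $Q(\Phi(q,\cdot))=q$, the fields $\Phi_\mu=\cd\Phi/\cd q^\mu$ are linearly independent. They span the tangent space, and the $L^2$ metric is $\gamma_{\mu\nu}=\ip{\Phi_\mu,\Phi_\nu}$. For a curve $\chi(\tau)=\Phi(q(\tau),\cdot)$, the geodesic equation
$$
\frac{d}{d\tau}(\gamma_{\mu\nu}\dot q^\nu)=\frac12\frac{\cd\gamma_{\nu\lambda}}{\cd q^\mu}\dot q^\nu\dot q^\lambda,
$$
with repeated indices summed, can be written
\begin{equation}\label{geo}
\frac{d}{d\tau}\ip{\chi_\tau,\xi}=\ip{\chi_\tau,\xi_\tau}\qquad\text{for }\xi=\Phi_\mu(q(\tau),\cdot),\quad\mu=1,\dots,4n.
\end{equation}
If $q$ is merely $C^1$ and satisfies \eqref{geo} in integrated form, then $\gamma_{\mu\nu}\dot q^\nu$ is $C^1$. So $q$ is $C^2$, and is a geodesic.

\section{Wave map flow as a first order system}\label{sec:sys}

From now on we use the slow time $\tau$, and write $\phi$ for $\phi_\eps$. The initial value problem becomes
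\begin{equation}\label{slow}
\eps^2(\phi_{\tau\tau}+|\phi_\tau|^2\phi)=\Delta\phi+|\nabla\phi|^2\phi,\qquad\phi(0)=\phi_0,\quad\phi_\tau(0)=\phi_1.
\end{equation}

Let $\phi(\tau,x,y)$ be any smooth $S^2$ valued map, and call an $\R^3$ valued function $X$ \emph{tangent} if $\phi\cdot X=0$. On tangent fields define
$$
JX=\phi\times X,\qquad D_iX=X_i+(\phi_i\cdot X)\phi,\qquad i\in\{\tau,x,y\}.
$$
Thus $D_iX$ is the tangential part of $X_i=\cd_iX$. The operators $D_i$ are compatible with the dot product and commute with $J$. Moreover $J^2=-1$, $D_i\phi_j=D_j\phi_i$, and
\begin{equation}\label{curv}
[D_i,D_j]X=(\phi_j\cdot X)\phi_i-(\phi_i\cdot X)\phi_j=(\phi_i\cdot J\phi_j)JX.
\end{equation}
The Cauchy--Riemann operator along $\phi$ and its formal $L^2$ adjoint are
$$
A=D_x+JD_y,\qquad A^*=-D_x+JD_y.
$$
Let $\rho=J\phi_x\cdot\phi_y$ be the Jacobian of $\phi$, so that $\int_\Sigma\rho=4\pi\deg\phi$. By \eqref{curv} we have $J[D_x,D_y]=\rho$, and so
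\begin{equation}\label{weitz}
A^*A=-D_x^2-D_y^2-\rho,\qquad AA^*=-D_x^2-D_y^2+\rho.
\end{equation}
Also by \eqref{curv}, the commutators with $D_\tau$ have order zero:
\begin{equation}\label{S}
[D_\tau,A]=S,\qquad[D_\tau,A^*]=S^*,\qquad S=(\phi_\tau\cdot J\phi_x)J-(\phi_\tau\cdot J\phi_y).
\end{equation}

Our unknowns are the tangent fields
$$
v=\phi_\tau,\qquad u=\eps^{-1}(\phi_x+J\phi_y).
$$
The symmetry $D_i\phi_j=D_j\phi_i$ gives
\begin{equation}\label{ident}
\eps D_\tau u=Av,\qquad-\eps A^*u=D_x\phi_x+D_y\phi_y=\Delta\phi+|\nabla\phi|^2\phi.
\end{equation}
So far $\phi$ has been arbitrary. Applying the first identity to a curve in $\M_n$, along which $u=0$, we find that
\begin{equation}\label{zero}
A\xi=0\qquad\text{whenever }\phi\in\M_n\text{ and }\xi\in T_\phi\M_n.
\end{equation}
If instead $\phi$ solves \eqref{slow}, then \eqref{ident} yields
\begin{equation}\label{sys}
\eps D_\tau v=-A^*u,\qquad\eps D_\tau u=Av.
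\end{equation}
Equivalently, $W=(v,u)$ satisfies $\eps D_\tau W=\A W$, where
$$
\A(X,Y)=(-A^*Y,AX)
$$
is formally skew-adjoint. The hypotheses on the initial data give
\begin{equation}\label{data}
u=0\quad\text{and}\quad Av=0\qquad\text{at }\tau=0.
\end{equation}

\section{Analytic preliminaries}\label{sec:prelim}

We write $\|\cdot\|_k$ for the norm of the ordinary Sobolev space $H^k$ of vector valued functions on $\Sigma$. Besides the Poincar\'e inequality and the embedding $H^2\subset C^{1/2}$, we use
\begin{equation}\label{ineq}
\begin{gathered}
\|\nabla f\|^2\leq\|f\|\,\|\Delta f\|,\qquad\|f\|_{k+2}\leq C(\|\Delta f\|_k+\|f\|),\\
\|f\|_{C^0}\leq C\|f\|^{1/2}\|f\|_2^{1/2}.
\end{gathered}
\end{equation}
Each of these is an exercise in Fourier series. We also need the classical local theory; see \cite[Ch.~5]{shastr} and \cite[Ch.~16]{tay}.

\begin{prop}[Local existence]\label{local}
Given smooth initial data with $|\phi|=1$ and $\phi\cdot\phi_t=0$, equation \eqref{wm} has a smooth $S^2$ valued solution on a maximal interval $[0,t_+)$, $t_+>0$. It is unique in the class $C^0_tH^3\cap C^1_tH^2$. If $t_+<\infty$, then $\|\phi\|_3+\|\phi_t\|_2$ is unbounded on $[0,t_+)$.
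\end{prop}

This is the usual contraction mapping theorem for semilinear wave equations. It applies because the nonlinearity is a polynomial in $\phi,\phi_t,\nabla\phi$ and $H^2$ is an algebra. The constraint persists because $|\phi|^2-1$ solves a homogeneous linear wave equation with zero data.

\section{Energy estimates for the first order system}\label{sec:energy}

\begin{conv}
Fix $\tau_*,M>0$. In this section $0<\eps\leq1$, and $\phi$ is a smooth solution of \eqref{slow} on $[0,T]$, where $T\leq\tau_*$, such that
\begin{equation}\label{boot}
|\nabla\phi|+|v|+|u|\leq M\qquad\text{on }[0,T]\times\Sigma.
\end{equation}
Constants $C$, and those implicit in the symbol $O$, may depend on $\Sigma,\phi_0,\tau_*$ and $M$, but not on $\eps$ or $T$.
\end{conv}

\begin{prop}[Uniform regularity]\label{reg}
On $[0,T]$ we have $\|\phi\|_3+\|v\|_2+\|u\|_2\leq C$.
\end{prop}

\begin{proof}
Put $Z=\A^2W$ and $R=1+|\nabla W|+|\nabla^2\phi|$. By \eqref{boot}, any fixed polynomial in $\phi,\nabla\phi,W$ is pointwise $O(1)$, and its spatial gradient is pointwise $O(R)$. We apply this remark three times.

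First, $Z=-(A^*Av,AA^*u)$, so \eqref{weitz} and the formula for $D_i$ give
$$
Z=\Delta W+O(R).
$$
By \eqref{ineq} and \eqref{boot}, $\|\nabla W\|\leq C\|\Delta W\|^{1/2}$, and hence
$$
\|\Delta W\|\leq\|Z\|+C\big(1+\|\Delta W\|^{1/2}+\|\phi\|_2\big).
$$
We absorb the square root on the left. Since $\|\phi\|_2^2$ is at least the area of $\Sigma$, we obtain
\begin{equation}\label{ell}
\|W\|_2+\|R\|\leq C(\|Z\|+\|\phi\|_2).
\end{equation}

Second, by \eqref{S} the commutator $K=[D_\tau,\A]$ is the pointwise linear map $(X,Y)\mapsto(-S^*Y,SX)$, whose coefficients are polynomials in $\phi,\nabla\phi,v$. Therefore
$$
D_\tau Z=\eps^{-1}\A Z+K\A W+\A(KW)=\eps^{-1}\A Z+O(R).
$$
As $\ip{Z,\A Z}=0$, the singular term drops out when we differentiate $N=\|Z\|^2+\|\phi\|_2^2$. Using \eqref{ell},
$$
\frac{dN}{d\tau}\leq C\|Z\|\,\|R\|+2\|\phi\|_2\|v\|_2\leq CN.
$$
By \eqref{data}, $Z(0)=0$, so $N(0)=\|\phi_0\|_2^2$. Gronwall's inequality gives $N\leq C$, and then $\|W\|_2+\|R\|\leq C$ by \eqref{ell}.

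Third, the second identity in \eqref{ident} says that $\Delta\phi$ is $\eps(u_x-\phi\times u_y)$ plus a polynomial in $\phi,\nabla\phi,\eps u$. Thus $\nabla\Delta\phi=O(|\nabla^2u|+R)$, and so $\|\phi\|_3\leq C$.
\end{proof}

The second estimate requires a lower bound for $A^*$. It comes from the positive sign of $\rho$ in the formula for $AA^*$.

\begin{lemma}\label{coer}
There is $\eps_1\in(0,1]$, depending only on $\Sigma$ and $M$, such that for $\eps\leq\eps_1$, at each time in $[0,T]$, every smooth tangent field $X$ satisfies $\|X\|\leq C\|A^*X\|$.
\end{lemma}

\begin{proof}
Expanding $|\phi_x+J\phi_y|^2$ shows that $2\rho=|\nabla\phi|^2-\eps^2|u|^2$. Hence $\|\nabla\phi\|^2\geq8\pi n$ and, by \eqref{weitz},
$$
I:=\|D_xX\|^2+\|D_yX\|^2+\int_\Sigma|\nabla\phi|^2|X|^2\leq2\|A^*X\|^2+\eps^2M^2\|X\|^2.
$$
Since $|X_i|^2=|D_iX|^2+(\phi_i\cdot X)^2$, we have $\|\nabla X\|^2\leq I$. Let $\bar X\in\R^3$ be the mean of $X$. The Poincar\'e inequality gives $\|X-\bar X\|^2\leq CI$, and then
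$$
8\pi n|\bar X|^2\leq\int_\Sigma|\nabla\phi|^2|\bar X|^2\leq2I+2M^2\|X-\bar X\|^2\leq CI.
$$
So $\|X\|^2\leq CI$, with $C$ depending only on $\Sigma$ and $M$. For small $\eps$ the term $\eps^2M^2\|X\|^2$ can be absorbed.
\end{proof}

\begin{prop}[Bounded acceleration]\label{acc}
If $\eps\leq\eps_1$, then $\|v_\tau\|\leq C$ and $\|u\|\leq C\eps$ on $[0,T]$.
\end{prop}

\begin{proof}
Put $w=D_\tau v=v_\tau+|v|^2\phi$ and $\beta=u/\eps$. The system \eqref{sys} reads
\begin{equation}\label{wbeta}
w=-A^*\beta,\qquad\eps^2D_\tau\beta=Av.
\end{equation}
By Lemma \ref{coer}, $\|\beta\|\leq C\|w\|$, so it suffices to bound $\|w\|$. Applying $D_\tau$ to \eqref{wbeta} and using \eqref{S}, we get
$$
D_\tau w=-A^*D_\tau\beta-S^*\beta,\qquad\eps^2D_\tau^2\beta=Aw+Sv.
$$
Pair the first equation with $w$ and the second with $D_\tau\beta$, and add. The terms containing $A$ and $A^*$ cancel, leaving $\ip{D_\tau\beta,Sv}-\ip{\beta,Sw}$ on the right. Consequently the energy
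$$
G=\tfrac12\|w\|^2+\tfrac12\eps^2\|D_\tau\beta\|^2-\ip{\beta,Sv}
$$
satisfies
$$
\frac{dG}{d\tau}=-\ip{\beta,Sw+D_\tau(Sv)}.
$$
The formula for $S$, together with $D_\tau\phi_i=D_iv$ and \eqref{boot}, shows that
$$
|Sv|\leq C,\qquad|Sw|+|D_\tau(Sv)|\leq C(|w|+|\nabla v|).
$$
Now $\|\nabla v\|\leq C$ by Proposition \ref{reg}, and $\|\beta\|\leq C\|w\|$. Therefore
$$
G\geq\tfrac14\|w\|^2-C,\qquad\frac{dG}{d\tau}\leq C(1+\|w\|^2).
$$
By \eqref{data} and \eqref{wbeta}, the fields $\beta$, $w$ and $D_\tau\beta$ vanish at $\tau=0$, so $G(0)=0$. Thus $\|w(\tau)\|^2\leq C+C\int_0^\tau\|w\|^2$, and Gronwall's inequality completes the proof.
\end{proof}

\section{Long time existence and convergence}\label{sec:long}

\begin{proof}[Proof of the Main Theorem]
Fix $\tau_*\in(0,\tau_0)$, put
$$
M=1+\max_{[0,\tau_*]\times\Sigma}\big(|\nabla\psi|+|\psi_\tau|\big),
$$
and let $\eps\leq\eps_1$. Let $T_\eps$ be the supremum of those $T\in(0,\tau_*]$ for which the smooth solution of \eqref{slow} exists on $[0,T]$ and obeys \eqref{boot}. At $\tau=0$ the left side of \eqref{boot} is at most $M-1$, so $T_\eps>0$. By Propositions \ref{reg} and \ref{local}, the solution continues smoothly past $T_\eps$. In particular, the estimates of section \ref{sec:energy} hold on $[0,T_\eps]$.

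Write $V_\eps=(\phi,\nabla\phi,\phi_\tau)$ and $V=(\psi,\nabla\psi,\psi_\tau)$. We claim that
\begin{equation}\label{claim}
\max_{[0,T_\eps]\times\Sigma}\big(|V_\eps-V|+|u|\big)\to0\qquad\text{as }\eps\to0.
\end{equation}
This implies the theorem. Indeed, for all small $\eps$ it makes \eqref{boot} a strict inequality on $[0,T_\eps]$, which forces $T_\eps=\tau_*$. Then \eqref{claim} is the asserted $C^1$ convergence, and uniqueness is part of Proposition \ref{local}.

Since $\|u\|\leq C\eps$ and $\|u\|_2\leq C$, the last inequality in \eqref{ineq} gives $|u|\leq C\eps^{1/2}$. It remains to show that every sequence $\eps\to0$ has a subsequence along which $\max|V_\eps-V|\to0$.

\medskip\noindent\emph{Compactness.}
By Propositions \ref{reg} and \ref{acc}, $V_\eps$ is bounded in $H^2$ and $\cd_\tau V_\eps=(v,\nabla v,v_\tau)$ is bounded in $L^2$, uniformly on $[0,T_\eps]$. Hence $V_\eps$ is bounded in $C^{1/2}(\Sigma)$ and, by \eqref{ineq},
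$$
\|V_\eps(\tau)-V_\eps(\sigma)\|_{C^0}\leq C|\tau-\sigma|^{1/2}.
$$
Redefine $V_\eps$ to be constant in time for $\tau\geq T_\eps$. By the Arzel\`a--Ascoli theorem, there is a subsequence along which $T_\eps\to T_0$, say, and $V_\eps$ converges uniformly on $[0,\tau_*]\times\Sigma$ to a continuous function $V_0$. It suffices to prove that $V_0=V$ for $\tau\in[0,T_0]$, since then
$$
\max_{[0,T_\eps]\times\Sigma}|V_\eps-V|\leq\max_{[0,\tau_*]\times\Sigma}|V_\eps-V_0|+\max_{[0,T_\eps]\times\Sigma}|V_0-V|\to0
$$
by uniform continuity of $V_0-V$. Certainly $V_0(0)=V(0)$, so we may assume that $T_0>0$.

\medskip\noindent\emph{Identification of the limit.}
On $[0,T_0)\times\Sigma$ we have $V_0=(\chi,\nabla\chi,\chi_\tau)$ for a $C^1$ map $\chi$ into $S^2$. Letting $\eps\to0$ in $\phi_x+\phi\times\phi_y=\eps u$ shows that each $\chi(\tau)$ is holomorphic. It is homotopic to $\phi_0$, so it lies in $\M_n$.

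Consider a compact subinterval of $[0,T_0)$ which $\chi$ maps into a single chart of Proposition \ref{chart}. There $\chi(\tau)=\Phi(q(\tau),\cdot)$, and $q=Q(\chi)$ is $C^1$ because $\chi$ is a $C^1$ curve in $C^0(\Sigma,\R^3)$. Let $\xi=\Phi_\mu(q(\tau),\cdot)$, and let $\xi^\eps=\xi-(\phi\cdot\xi)\phi$ be its part tangent to $\phi$. Since $v_\tau=-A^*\beta-|v|^2\phi$ by \eqref{wbeta},
\begin{equation}\label{test}
\frac{d}{d\tau}\ip{v,\xi}-\ip{v,\xi_\tau}=\ip{v_\tau,\xi}=-\ip{\beta,A\xi^\eps}-\int_\Sigma|v|^2\,\phi\cdot\xi.
\end{equation}
Here $A\xi^\eps$ and $\phi\cdot\xi$ are polynomials in $\phi,\nabla\phi,\xi,\nabla\xi$. They therefore converge uniformly to the same expressions with $\chi$ in place of $\phi$. Both limits are zero, by \eqref{zero} and the fact that $\xi\in T_\chi\M_n$. As $\|\beta\|\leq C$ by Proposition \ref{acc}, and $|v|\leq M$, the right side of \eqref{test} tends to zero uniformly in $\tau$.

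Integrating \eqref{test} in time and passing to the limit, we obtain \eqref{geo} in integrated form. So $\chi$ is a geodesic on $[0,T_0)$. It has the same initial data as $\psi$, and hence equals $\psi$. By continuity $V_0=V$ on $[0,T_0]$, which proves \eqref{claim}.
\end{proof}

\end{document}
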